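# A short proof of the Ramos–Sousa theorem on discrete Pauli pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramos and Sousa proved that if $g$ and $\hat g$ have Gaussian decay, then the equalities $|f|=|g|$ and $|\hat f|=|\hat g|$ extend from sufficiently dense discrete sets to the whole line, and that this fails for sparse sets. We give short, self-contained proofs of both halves. The first reduces to one self-improving inequality for the spectrogram of $f$. The second reduces to inverting an explicit diagonally dominant matrix.

## 1. Introduction

### The theorem

Let $\hat f(\xi)=\int f(x)e^{-2\pi ix\xi}\,dx$, and let $\|\cdot\|$ be the norm of $L^2(\mathbb R)$. Put
$$
\mathcal H=H^1\cap\mathcal F(H^1)=\{f:\ f,\ f',\ xf\in L^2(\mathbb R)\},
$$
$$
G_\alpha=\{f:\ |f(x)|+|\hat f(x)|\le C_fe^{-\alpha x^2}\text{ on }\mathbb R\}.
$$
We always take $f$ and $\hat f$ continuous. The sets $\Lambda=(\lambda_i)_{i\in\mathbb Z}$ and $\Gamma=(\gamma_i)_{i\in\mathbb Z}$ are increasing sequences tending to $\pm\infty$ as $i\to\pm\infty$. Write
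$$
D^+(\Lambda)=\limsup_{|i|\to\infty}|\lambda_i|(\lambda_{i+1}-\lambda_i),\qquad
D^-(\Lambda)=\liminf_{|i|\to\infty}|\lambda_i|(\lambda_{i+1}-\lambda_i).
$$

The following is the main theorem of Ramos and Sousa [RS, Theorem 2], with explicit constants.

**Theorem.**

**(I)** *Let $\alpha>0$ and $C_\alpha=400\pi^2\max(1,1/\alpha)$, and suppose $D^+(\Lambda),D^+(\Gamma)<1/C_\alpha$. If $f\in\mathcal H$ and $g\in G_\alpha$ satisfy $|f|=|g|$ on $\Lambda$ and $|\hat f|=|\hat g|$ on $\Gamma$, then $|f|\equiv|g|$ and $|\hat f|\equiv|\hat g|$.*

**(II)** *Suppose $D=\min\{D^-(\Lambda),D^-(\Gamma)\}>1/2$, and put $a_0=\pi\sqrt{1-(2D)^{-2}}$. For every $\alpha\in(0,a_0)$,*
$$
N_\alpha=\{f\in G_\alpha:\ f|_\Lambda=0,\ \hat f|_\Gamma=0\}
$$
*is an infinite-dimensional space of Schwartz functions. It has an infinite-dimensional subspace $E_\alpha$ such that, for $f,g\in E_\alpha$, neither $|f|\equiv|g|$ nor $|\hat f|\equiv|\hat g|$ holds unless $g=cf$ with $|c|=1$.*

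The exception $g=cf$ is unavoidable and is left tacit in [RS]. The proof there compares a nonzero $f\in N_\alpha$ with $g=0$, so it needs only $\dim N_\alpha=\infty$. Section 4 supplies the subspace $E_\alpha$, to cover the strongest reading of their statement.

### Previous proofs

The core of (I) is that Gaussian decay on $\Lambda$ and $\Gamma$ propagates to the whole line [RS, Proposition 7]. The proof in [RS] adapts the method of Kulikov, Nazarov and Sodin [KNS]. It passes to separated subsequences and quotes from [KNS] that $f$ is a Schwartz function, which rests on sampling inequalities for a whole scale of Sobolev spaces. It then estimates every moment of $f$ and $\hat f$, using a convex-function version of Wirtinger's inequality and windows that depend on the order of the moment.

Lysen [L1, L2] has since found the optimal $C_\alpha$, which is $2\pi/\alpha$ for small $\alpha$. His argument takes the propagation result of [RS] as an input.

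For (II), Ramos and Sousa quote the non-uniqueness theorem of [KNS]. Its proof uses Levin's construction of entire functions with prescribed zeros and indicator, upper and lower bounds for these functions, and contour shifts. By the same method, Lysen [L2, §3] obtained the range $\alpha<a_0$ and showed that it is sharp for the nontriviality of $N_\alpha$.

### What is new

The contribution is a new proof of each of the two difficult steps.

1. **Propagation of decay** (Proposition 1). We apply Wirtinger's inequality with a single Gaussian window. The estimates for $f$ and for $\hat f$ then concern the same density on the plane, and adding them gives the Gaussian tail bound directly. No separation, regularity bootstrap or higher moments are needed.

2. **Non-uniqueness** (Section 3). The explicit formula (7) replaces Levin's functions, and a dimension count finishes the proof. This uses no theory of entire functions and reaches Lysen's sharp range.

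We do not recover the optimal $C_\alpha$, which the theorem of [RS] does not assert.

Several ideas are borrowed. The use of Wirtinger's inequality on localized pieces of $f$, and the perturbative solution of the interpolation problem in a weighted $\ell^1$ space, come from [KNS]. The final zero count in (I) is that of [RS]. The kernel $K$ and its diagonal dominance are due to Ingham [I]. Superpositions of complex Gaussians are used for Fourier interpolation in [RV]. No result of these papers is assumed below.

### Two elementary facts

First,
$$
\limsup_{|i|\to\infty}|\lambda_{i+1}^2-\lambda_i^2|=2D^+(\Lambda),\qquad
\liminf_{|i|\to\infty}|\lambda_{i+1}^2-\lambda_i^2|=2D^-(\Lambda).\tag{1}
$$
Indeed, let $d_i=\lambda_{i+1}-\lambda_i$. For large $|i|$ we have $|\lambda_{i+1}^2-\lambda_i^2|=2|\lambda_i|d_i\pm d_i^2\ge|\lambda_i|d_i$, and $d_i\to0$ along any subsequence on which $|\lambda_i|d_i$ is bounded.

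Second, by Fourier inversion every $f\in G_\beta$ extends to an entire function with
$$
|f(z)|\le C\int e^{-\beta\xi^2+2\pi|\xi||z|}\,d\xi\le C'e^{\pi^2|z|^2/\beta}.\tag{2}
$$
All its derivatives are bounded on $\mathbb R$. Landau's inequality $\sup|h'|^2\le4\sup|h|\sup|h''|$ on half-lines then shows inductively that each derivative has Gaussian decay. So $f$ is a Schwartz function.

For entire $f$ we write $f^*(z)=\overline{f(\bar z)}$.

## 2. Proof of (I)

**Proposition 1.** *Let $\alpha>0$ and $0<\delta<1/2$. There is $\beta=\beta(\alpha,\delta)>0$ with the following property. If $D^+(\Lambda),D^+(\Gamma)<\delta$ and $f\in\mathcal H$ satisfies*
$$
|f(\lambda)|\le Ce^{-\alpha\lambda^2}\quad(\lambda\in\Lambda),\qquad
|\hat f(\gamma)|\le Ce^{-\alpha\gamma^2}\quad(\gamma\in\Gamma),
$$
*then $f\in G_\beta$. For $\delta=1/4$ one may take $\beta=\min(\alpha,1)/100$.*

**Proof.** Fix $\eta\in(0,1/2)$ and $c>0$ with
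$$
\theta:=\frac{2\delta}{1-2\eta}<1,\qquad c<\min\{\alpha(1-2\eta)^2,\ \pi\eta^2\}.
$$
We show that $\beta=c/4$ works. For $\delta=1/4$ we may take $\eta=1/8$ and $c=\min(\alpha,1)/25$. Constants $C$ may depend on all the data, but not on $x$, $\xi$ or $R$.

Let $\varphi_x(t)=e^{-\pi(t-x)^2}$, and define the spectrogram
$$
\rho(x,\xi)=\big|\widehat{f\varphi_x}(\xi)\big|^2=\big|\widehat{\hat f\varphi_\xi}(-x)\big|^2.\tag{3}
$$
The two expressions agree because
$$
\widehat{f\varphi_x}(\xi)=(\hat f*\widehat{\varphi_x})(\xi)=e^{-2\pi ix\xi}\int\hat f(y)\varphi_\xi(y)e^{2\pi ixy}\,dy.
$$
By Plancherel's theorem,
$$
\iint x^2\rho=\iint x^2|f(t)|^2\varphi_x(t)^2\,dt\,dx\le C\int(1+t^2)|f(t)|^2\,dt<\infty.
$$
Likewise $\iint\xi^2\rho<\infty$.

*Step 1: Wirtinger's inequality.* Let $|x|$ be large and $h=f\varphi_x$. Let $J$ be the shortest interval with endpoints in $\Lambda$ that contains $\{t:|t-x|\le\eta|x|\}$. The gaps of $\Lambda$ are bounded, so $J\subset\{t:|t-x|\le2\eta|x|\}$. Hence each gap of $\Lambda$ in $J$ has length at most $\theta/(2|x|)$, and
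$$
m:=\max_{\Lambda\cap J}|h|\le Ce^{-\alpha(1-2\eta)^2x^2}.
$$
The function $v=\max(|h|-m,0)$ is absolutely continuous on $J$, vanishes on $\Lambda\cap J$, and satisfies $|v'|\le|h'|$ almost everywhere. On each gap $Q\subset J$, Wirtinger's inequality says $\|v\|_{L^2(Q)}\le\frac{|Q|}{\pi}\|v'\|_{L^2(Q)}$. Therefore
$$
\|v\|_{L^2(J)}\le\frac{\theta}{2\pi|x|}\|h'\|.
$$
Since $|h|\le v+m$ on $J$ and $|h|\le e^{-\pi\eta^2x^2}|f|$ off $J$, we obtain
$$
|x|\,\|h\|\le\frac{\theta}{2\pi}\|h'\|+Ce^{-cx^2}.
$$
Square this, noting that $\|h'\|$ is bounded uniformly in $x$, and apply Plancherel's theorem. For all large $|x|$,
$$
\int x^2\rho(x,\xi)\,d\xi\le\theta^2\int\xi^2\rho(x,\xi)\,d\xi+Ce^{-cx^2}.\tag{4}
$$
By (3), the same argument for $\hat f$ and $\Gamma$ gives, for all large $|\xi|$,
$$
\int\xi^2\rho(x,\xi)\,dx\le\theta^2\int x^2\rho(x,\xi)\,dx+Ce^{-c\xi^2}.\tag{5}
$$

*Step 2: adding the two inequalities.* Let $R\ge1$ be large, let $w$ be the indicator function of $\{|t|\ge R\}$, and set
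$$
I=\iint\big(x^2w(x)+\xi^2w(\xi)\big)\rho(x,\xi)\,dx\,d\xi<\infty.
$$
Since $(x^2-\xi^2)(w(x)-w(\xi))\ge0$, we have
$$
\xi^2w(x)+x^2w(\xi)\le x^2w(x)+\xi^2w(\xi).
$$
Integrating (4) against $w(x)$ and (5) against $w(\xi)$, and adding, therefore gives
$$
I\le\theta^2I+Ce^{-cR^2}.
$$
Thus $I\le Ce^{-cR^2}$.

If $|t|\ge R$, at least half the mass of $x\mapsto\varphi_x(t)^2$ lies in $\{|x|\ge R\}$. Hence
$$
\tfrac12\|\varphi_0\|^2\int_{|t|\ge R}|f|^2\le\int_{|x|\ge R}\|f\varphi_x\|^2\,dx\le I\le Ce^{-cR^2}.
$$
By Cauchy–Schwarz, $|f(\pm R)|^2\le2\int_{|t|\ge R}|ff'|\le Ce^{-cR^2/2}$. The same holds for $\hat f$, so $f\in G_{c/4}$. ∎

**Proof of (I).** Let $\beta=\min(\alpha,1)/100$, so that $1/C_\alpha=\beta/(4\pi^2)<1/4$. Proposition 1 gives $f\in G_\beta$, and $g\in G_\alpha\subset G_\beta$. By (2), the function $H=ff^*-gg^*$ is entire and satisfies $|H(z)|\le Ce^{2\pi^2|z|^2/\beta}$. On $\mathbb R$ it equals $|f|^2-|g|^2$, so it vanishes on $\Lambda$.

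Choose $\delta$ with $D^+(\Lambda)<\delta<\beta/(4\pi^2)$. By (1), the number $n(t)$ of zeros of $H$ in $|z|\le t$ is at least $t^2/\delta-O(1)$. If $H\not\equiv0$, Jensen's formula gives
$$
\frac{r^2}{2\delta}-O(\log r)\le\int_1^r\frac{n(t)}{t}\,dt\le\frac{2\pi^2r^2}{\beta}+O(1)\qquad(r\to\infty).
$$
This contradicts the choice of $\delta$. Hence $|f|\equiv|g|$. The same argument for $\hat f,\hat g\in G_\beta$ and $\Gamma$ gives $|\hat f|\equiv|\hat g|$. ∎

## 3. Proof that $\dim N_\alpha=\infty$

Call a set *$\kappa$-spaced* if $|\lambda^2-\mu^2|\ge\kappa$ for any two distinct elements $\lambda,\mu$ of the same sign.

**Proposition 2.** *Let $0<a<1$ and $\kappa>(1-a^2)^{-1/2}$. There is $L=L(a,\kappa)$ with the following property. If $X,Y\subset\mathbb R\setminus[-L,L]$ are $\kappa$-spaced, then every pair of finitely supported functions on $X$ and $Y$ equals $(f|_X,\hat f|_Y)$ for some $f\in G_{\pi a}$.*

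**Proof.** Fix $\theta$ with $1/\kappa<\theta<\sqrt{1-a^2}$. In this proof, constants $C$ depend only on $a,\kappa,\theta$. We use Ingham's kernel
$$
K(t)=\frac\pi2\int_{-1/2}^{1/2}\cos(\pi s)\,e^{2\pi ist}\,ds=\frac{\cos\pi t}{1-4t^2}.\tag{6}
$$
For $|\lambda|>L\ge1$ define
$$
k_\lambda(x)=\frac{x+\lambda}{2\lambda}\,K\big(\theta(x^2-\lambda^2)\big),\qquad u_\lambda(x)=e^{-\pi ax^2}k_\lambda(x).\tag{7}
$$
Note that $k_\lambda(\lambda)=1$.

*Size of $k_\lambda$.* The factor $(x+\lambda)/(2\lambda)$ differs from $\mathbf 1_{x\lambda>0}$ by
$$
\frac{\big||x|-|\lambda|\big|}{2|\lambda|}\le\frac{|x^2-\lambda^2|^{1/2}}{2L}.
$$
Since $|K(t)|\le C(1+|t|)^{-2}$, it follows that
$$
|k_\lambda(x)|\le\mathbf 1_{x\lambda>0}\,\big|K\big(\theta(x^2-\lambda^2)\big)\big|+\frac CL\big(1+|x^2-\lambda^2|\big)^{-3/2}.\tag{8}
$$

*Size of $\hat u_\lambda$.* By (6), $u_\lambda$ is an average of unimodular multiples of the functions
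$$
\frac{x+\lambda}{2\lambda}\,e^{-\pi\tau x^2},\qquad \tau=a-2is\theta,\quad|s|\le\tfrac12.
$$
Their Fourier transforms are
$$
\frac1{2\sqrt\tau}\Big(1-\frac{i\xi}{\tau\lambda}\Big)e^{-\pi\xi^2/\tau}.
$$
Here $|\tau|\ge a$ and $\operatorname{Re}(1/\tau)\ge b:=a/(a^2+\theta^2)>a$. Hence
$$
e^{\pi a\xi^2}|\hat u_\lambda(\xi)|\le C(1+|\xi|)e^{-\pi(b-a)\xi^2}\le C(1+\xi^2)^{-2}.\tag{9}
$$

*The matrix.* For $(c,d)\in\ell^1(X\sqcup Y)$ put
$$
f(x)=\sum_{\lambda\in X}c_\lambda u_\lambda(x)+\sum_{\gamma\in Y}d_\gamma\hat u_\gamma(-x).
$$
By (8) and (9), $|u_\lambda(x)|+|\hat u_\lambda(x)|\le Ce^{-\pi ax^2}$ uniformly in $\lambda$. So $f\in G_{\pi a}$ and $\hat f=\sum c_\lambda\hat u_\lambda+\sum d_\gamma u_\gamma$. It suffices to show that
$$
T(c,d)=\Big(\big(e^{\pi a\mu^2}f(\mu)\big)_{\mu\in X},\ \big(e^{\pi a\nu^2}\hat f(\nu)\big)_{\nu\in Y}\Big)
$$
is an invertible operator on $\ell^1(X\sqcup Y)$.

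The diagonal entries of $T$ equal $1$. In the column indexed by $\lambda\in X$, the moduli of the other entries add up to
$$
S_\lambda=\sum_{\mu\in X\setminus\{\lambda\}}|k_\lambda(\mu)|+\sum_{\nu\in Y}e^{\pi a\nu^2}|\hat u_\lambda(\nu)|.
$$
Since $\kappa>1$, an interval of length one contains $\mu^2$ for at most two $\mu\in X$, and the same is true of $Y$. So the last term of (8) contributes at most $C/L$ to $S_\lambda$. By (9), the sum over $Y$ also contributes at most $C/L$, because $|\nu|>L$.

For the first term of (8), let $\mu$ have the sign of $\lambda$ and be its $n$-th neighbour in $X$ on either side. Then $\theta|\mu^2-\lambda^2|\ge\theta\kappa n$, where $\theta\kappa>1$. By (6),
$$
S_\lambda\le\sum_{n\ge1}\frac2{4\theta^2\kappa^2n^2-1}+\frac CL
\le\frac1{\theta^2\kappa^2}\sum_{n\ge1}\frac2{4n^2-1}+\frac CL
=\frac1{\theta^2\kappa^2}+\frac CL.
$$
The columns indexed by $Y$ satisfy the same bound, by symmetry. For $L$ large, independently of $X$ and $Y$, we get $\|T-\mathrm{Id}\|_{\ell^1\to\ell^1}<1$. So $T$ is invertible. ∎

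**Proof that $\dim N_\alpha=\infty$.** Put $a=\alpha/\pi$. Since $\alpha<a_0$, we can choose
$$
(1-a^2)^{-1/2}<\kappa<\kappa'<2D.
$$
Let $L=L(a,\kappa)$. By (1), $\Lambda$ and $\Gamma$ are $\kappa'$-spaced outside a bounded interval. Together they therefore have at most $4R^2/\kappa'+O(1)$ nodes in $[-R,R]$.

For large $R$, replace the nodes of each set in $[-R,R]$ by the denser set
$$
P=\{\pm\sqrt{\kappa n}:\ n\in\mathbb N,\ L^2<\kappa n\le R^2-\kappa\},\qquad \#P=2R^2/\kappa-O(1).
$$
Proposition 2 applies to $X=P\cup(\Lambda\setminus[-R,R])$ and $Y=P\cup(\Gamma\setminus[-R,R])$. It shows that $f\mapsto(f|_P,\hat f|_P)$ maps the space
$$
V_R=\{f\in G_\alpha:\ f=0\text{ on }\Lambda\setminus[-R,R],\ \ \hat f=0\text{ on }\Gamma\setminus[-R,R]\}
$$
onto $\mathbb C^P\times\mathbb C^P$. Thus $\dim V_R\ge4R^2/\kappa-O(1)$.

The space $N_\alpha$ is cut out of $V_R$ by one linear condition for each original node in $[-R,R]$. Hence
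$$
\dim N_\alpha\ge4R^2\Big(\frac1\kappa-\frac1{\kappa'}\Big)-O(1).
$$
Let $R\to\infty$. ∎

This proves (II) in the sense in which it is proved in [RS].

## 4. The subspace $E_\alpha$

The last assertion of (II) follows from a general fact.

**Lemma 3.** *Every infinite-dimensional complex vector space $N$ of entire functions has an infinite-dimensional subspace in which $|f|=|g|$ on $\mathbb R$ implies $g=cf$ with $|c|=1$.*

**Proof.** It suffices to find $e_1,e_2,\ldots\in N$ such that the products $e_je_k^*$ are linearly independent. The $e_j$ are then independent. If two finite sums $\sum a_je_j$ and $\sum b_je_j$ have equal moduli on $\mathbb R$, then $a_j\bar a_k=b_j\bar b_k$ for all $j,k$, so $b=ca$ with $|c|=1$.

Start with any $e_1\ne0$. Given $e_1,\dots,e_n$, let $E$ be their span and $W$ the span of the products $e_je_k^*$. Since $\dim W<\infty$, there is $M$ such that no nonzero element of $W$ vanishes to order at least $M$ at $0$. Choose linearly independent $f_1,\dots,f_{2n}\in N$ that vanish to order at least $M$ at $0$. Then
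$$
\det\big(e_i(z_j)\big)_{i,j\le n}\cdot\det\big(f_i(z_j)\big)_{i,j\le2n}
$$
is a nonzero entire function on $\mathbb C^{2n}$. It cannot vanish identically on $\{z_{n+j}=\bar z_j,\ 1\le j\le n\}$, since this set is the image of $\mathbb R^{2n}$ under a complex linear automorphism.

Fix a point of this set where it is nonzero. By the first determinant, an element of $E$ vanishing at $z_1,\dots,z_n$ is zero. By the second, some combination $e$ of the $f_i$ has $e(z_j)=0$ and $e^*(z_j)=1$ for $j\le n$.

Put $e_{n+1}=e$. A linear relation among the enlarged family of products has the form
$$
w+qe^*+e\,(p+ce)^*=0,\qquad w\in W,\quad p,q\in E,\quad c\in\mathbb C.
$$
The order of vanishing at $0$ forces $w=0$. Evaluation at $z_1,\dots,z_n$ gives $q=0$. Hence $p+ce=0$, and evaluating again gives $p=0$ and then $c=0$. The relation is trivial, which completes the induction. ∎

By (2), the elements of $N_\alpha$ and their Fourier transforms are entire. Apply Lemma 3 to $N_\alpha$ to get a subspace $E'$. Apply it again to $\{\hat f:f\in E'\}$ to get a subspace $E''$. Then $E_\alpha=\{f\in E':\hat f\in E''\}$ has the required properties. This completes the proof of the Theorem. ∎
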